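# How many processes does a homotopy type need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every finite connected complex is homotopy equivalent to a component of the execution space of some concurrent program (Ziemiański). We study which features of the program this requires. No fixed number of processes suffices: the Milnor operation $Q_i$ can act nontrivially on the cohomology of an $n$-process execution space if and only if $n\ge 2^{i+2}$. Every $k$-complex is realized with $2k+1$ processes, and $2k$ are needed when $k$ is a power of two. Execution spaces of three processes are always aspherical. In contrast, semaphores of capacity two realize every finite homotopy type, which answers a question of Ziemiański. Equivalence of executions is PSPACE-complete already for four processes.

## 1. Introduction

A *Euclidean complex* is a finite union $K$ of cubes, of any dimensions, of the integer grid in $\mathbb R^n$. For vertices $a,b$, let $P(K)=P(K)_a^b$ be the space of coordinatewise nondecreasing paths in $K$ from $a$ to $b$. We call it an *$n$-process execution space*.

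The execution space of every program with $n$ processes in Dijkstra's PV (semaphore) model has this form. Conversely, each such space arises from an $n$-process PV program, up to an extra disjoint sphere (§2). The same path space is defined for any precubical set, that is, for any higher-dimensional automaton.

### Previous results

Raussen [R10] and Ziemiański [Z17, Z19, Z20] constructed combinatorial models of these spaces, in general of exponential size. Raussen–Ziemiański [RZ] and Meshulam–Raussen [MR] computed the homology when resources are released without delay. Raussen [R21] studied connectivity.

The best general realization theorem is due to Ziemiański [Z16]. A connected simplicial complex with $v$ vertices is homotopy equivalent to a component of the execution space of a program with $v$ processes and semaphores of capacity $v-1$. For $\mathbb{RP}^2$ this uses six processes. He asked which spaces occur when the capacity is bounded [Z16, §7]. Meshulam and Raussen conclude from his theorem that no simple algorithm for the homology of general programs should be expected.

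Strong restrictions are known in the smallest cases. With two processes, or with capacity one, all components are contractible [R12]. For two-dimensional complexes the components are classifying spaces of diagram groups [GS], and hyperbolic diagram groups are free [Ge]. I know of no earlier result excluding any finite homotopy type for three or more processes, or in dimension three or more.

### New results

A space $L$ is a *homotopy retract* of $P$ if there are maps $s:L\to P$ and $r:P\to L$ with $rs\simeq\mathrm{id}$. Cohomology has $\mathbb F_2$ coefficients. The Milnor operations $Q_0=Sq^1,Q_1,\dots$ are the Steenrod operations that act as derivations and satisfy $Q_ix=x^{2^{i+1}}$ for $x$ of degree one.

**Theorem A.** *The operation $Q_i$ is nonzero on the cohomology of some $n$-process execution space if and only if $n\ge 2^{i+2}$. If $k\ge4$ is a power of two, then $\mathbb{RP}^k$ is a homotopy retract of an $n$-process execution space if and only if $n\ge 2k$.*

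So no fixed number of processes is universal, however long the processes are and however many resources they use. Since $Q_i$ is stable, this remains true for highly connected complexes.

**Theorem B.** *Every compact polyhedron in $\mathbb R^{n-1}$ is homotopy equivalent to an $n$-process execution space. Hence $2k+1$ processes suffice for every finite complex of dimension $k\ge1$.*

By Theorem A, this is within one process of optimal for $k=2,4,8,\dots$. For general automata the bound is exact in every dimension.

**Theorem C.** *Let $d\ge2$. Every finite complex of dimension at most $d-1$ is weakly equivalent to the path space of a finite precubical set of dimension at most $d$. No closed orientable hyperbolic manifold of dimension at least $d$ is a homotopy retract of such a path space.*

**Theorem D.** *Every component of a three-process execution space is aspherical.*

This fails for four processes, since the boundary of the 4-cube gives $S^2$.

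**Theorem E.** *Every finite connected complex is homotopy equivalent to a component of the execution space of a PV program whose semaphores have capacity at most two.*

**Theorem F.** *For each fixed $n\ge4$, deciding whether two executions of an $n$-process program lie in the same component is PSPACE-complete. Computing the zeroth Betti number is PSPACE-hard under polynomial-time Turing reductions. For $n\ge5$, simple connectivity of a given component is undecidable.*

## 2. Tools

Write $\ell(x)=x_1+\dots+x_n$, $\mathbf 1=(1,\dots,1)$, and $e_S=\sum_{i\in S}e_i$. We identify posets and categories with their nerves.

**Natural paths.** The inclusion into $P(K)$ of the paths $\gamma$ for which $\ell(\gamma(t))$ is affine in $t$ is a homotopy equivalence [R09]. We use these paths in §§3–4.

**Cube chains.** A *cube chain* from $a$ to $b$ is a sequence of cubes of positive dimension leading from $a$ to $b$, each beginning at the final vertex of the previous one. Cube chains and their refinements form a category $\mathrm{Ch}(a,b)$, weakly equivalent to $P(K)_a^b$ [Z20].

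For a Euclidean complex, $\mathrm{Ch}(a,b)$ is the face poset of a finite regular CW complex homotopy equivalent to $P(K)_a^b$ [Z17]. The vertices of that complex are directed edge paths, and its edges are flips across squares. If $K$ is the box $[a,b]$, the path space is convex, so $\mathrm{Ch}(a,b)$ is contractible.

**Link lemma** ([Z16, §5], with time reversed). The *future link* of a vertex $v$ is the simplicial complex of nonempty sets $S$ with $[v,v+e_S]\subset K$. Suppose that $v\neq b$ and that $P(K)_{v+e_S}^b$ is contractible for all such $S$. Then $P(K)_v^b$ is homotopy equivalent to the future link.

**PV programs.** A program is *valid* if each process acquires resources before releasing them and ends holding none. All our programs are valid. A resource of capacity $c$, held by $c+1$ processes during prescribed open intervals, forbids the corresponding open box in those coordinates. Operations at the same point of a process can be serialized without changing the homotopy type [Z16, §3].

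Let $a,b\in K\subset[a,b]$. As in [Z16, §§4–5], the set
$$[a-\mathbf 1,a]\ \cup\ K\ \cup\ [b,b+\mathbf 1]\ \cup\ \partial[a-\mathbf 1,b+\mathbf 1]$$
is the state space of a valid $n$-process program, with one resource for each missing cube. Its execution space is homotopy equivalent to $P(K)_a^b\sqcup S^{n-2}$. For fixed $n$, the size of the program is polynomial in the side lengths of $[a,b]$.

## 3. Theorem A: the obstruction

Two executions that reach the same state can exchange their futures. We combine this with the equivariant method of the van Kampen–Wu embedding obstructions.

### 3.1 An identity for Steenrod operations

Let $L$ be a finite complex and let $G=\mathbb Z/2$ swap the factors of $L\times L$. Write $H_G^*$ for Borel cohomology and $H^*(BG)=\mathbb F_2[w]$.

We recall Steenrod's construction [SE]. A class $u\in H^d(L)$ has a power $\mathcal P(u)\in H_G^{2d}(L\times L)$. Its restriction to the diagonal $\Delta$ is
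$$\operatorname{St}(u)=\sum_j w^{d-j}Sq^ju\ \in H^*(L)[w].$$
The classes $w^j\mathcal P(u)$ and the transfers span $H_G^*(L\times L)$, and transfers vanish on $\Delta$. So the image of restriction to $\Delta$ is the $\mathbb F_2[w]$-span $\Lambda$ of the classes $\operatorname{St}(u)$.

The map $\operatorname{St}$ is additive in each degree and multiplicative. Let $(v_\alpha)$ be a homogeneous basis of $H^*(L)$. By triangularity, the $\operatorname{St}(v_\alpha)$ form a basis of $H^*(L)[w^{\pm1}]$ over $\mathbb F_2[w^{\pm1}]$, and hence a basis of $\Lambda$ over $\mathbb F_2[w]$.

A prime denotes $d/dw$.

**Lemma 1.** *For $u\in H^d(L)$,*
$$\operatorname{St}(u)'=d\,w^{-1}\operatorname{St}(u)+\sum_{i\ge0}w^{\,1-2^{i+2}}\operatorname{St}(Q_iu).$$

*Proof.* The case $d=0$ is trivial. For $x$ of degree one, $\operatorname{St}(x)=wx+x^2$, so the left side is $x$. The right side is
$$\sum_{j\ge0}w^{1-2^{j+1}}(wx+x^2)^{2^j}=\sum_{j\ge0}\left(w^{1-2^j}x^{2^j}+w^{1-2^{j+1}}x^{2^{j+1}}\right),$$
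which telescopes to $x$.

Both sides obey the rule $D(uv)=D(u)\operatorname{St}(v)+\operatorname{St}(u)D(v)$. They therefore agree on products of degree-one classes.

For fixed $d$, the coefficient of each power of $w$ on either side is a Steenrod operation applied to $u$. A Steenrod operation that kills $x_1\cdots x_d\in H^d((\mathbb{RP}^\infty)^d)$ kills every class of degree $d$ [Sch, §1.6]. ∎

### 3.2 Exchanging futures

**Proposition 2.** *Suppose the finite complex $L$ is a homotopy retract of an $n$-process execution space $P$, and put $m=n-1\ge1$. Then $w^m\operatorname{St}(u)'\in\Lambda$ for every homogeneous $u\in H^*(L)$.*

*Proof.* Take $s:L\to P$ and $r:P\to L$ with $rs\simeq\mathrm{id}$, and write $\gamma_p=s(p)$. Form the mapping torus
$$T=(L\times L\times[0,1])\big/\big((p,q,0)\sim(q,p,1)\big),$$
with the $G$-action $\tau(p,q,t)=(q,p,t)$. Because the paths are natural,
$$f(p,q,t)=\gamma_p(t)-\gamma_q(t)$$
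takes values in $\ker\ell\cong\mathbb R^m$. It vanishes at $t=0,1$, so it is defined on $T$, and $f\tau=-f$. Its zero set $C$ is closed, invariant, and contains $\Delta\times S^1$.

*Step 1: a class near $C$.* For $(p,q,t)\in C$, follow $\gamma_p$ until time $t$ and $\gamma_q$ afterwards. This is a path in $P$. Let $h(p,q,t)\in L$ be its image under $r$. Since
$$h(p,q,0)=r(\gamma_q)=h(q,p,1),$$
we obtain a continuous map $h:C\to L$.

As $L$ is an absolute neighbourhood retract (ANR), $h$ extends to an invariant open neighbourhood $N$ of $C$. The map $(h,h\tau):N\to L\times L$ is equivariant and sends $(p,p,t)$ to $(rs(p),rs(p))$. So the class
$$\xi=(h,h\tau)^*\mathcal P(u)\in H_G^*(N)$$
restricts to $\operatorname{St}(u)$ in
$$H_G^*(\Delta\times S^1)=H^*(L)[w,\varepsilon]/(\varepsilon^2),$$
where $\varepsilon$ generates $H^1(S^1)$.

*Step 2: $w^m\xi$ extends to $T$.* The map $f/\|f\|$ sends $T\setminus C$ equivariantly to $S^{m-1}$ with the antipodal action. Hence $w^m=0$ in $H_G^*(T\setminus C)$. By excision, $w^m$ annihilates
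$$H_G^*(T,N)\cong H_G^*(T\setminus C,N\setminus C).$$
The exact sequence of the pair now shows that $w^m\xi$ extends to $T$.

*Step 3: the classes that come from $T$.* The Borel construction of $T$ is the Borel construction of $L\times L$ for the group $G\times\mathbb Z$, acting through $(g,z)\mapsto g+z \bmod 2$. The automorphism $(g,z)\mapsto(g+z,z)$ converts this to the action in which $\mathbb Z$ acts trivially. On group cohomology it substitutes $w+\varepsilon$ for $w$ and fixes $\varepsilon$.

By the Künneth formula, the image of $H_G^*(T)$ in $H_G^*(\Delta\times S^1)$ therefore consists of the elements
$$A(w+\varepsilon)+\varepsilon B(w+\varepsilon)=A+\varepsilon(A'+B),\qquad A,B\in\Lambda,$$
where $A$ and $B$ are regarded as polynomials in $w$.

By Steps 1 and 2, $w^m\operatorname{St}(u)$ has this form. Thus $A=w^m\operatorname{St}(u)$ and $A'=B\in\Lambda$. Subtracting $mw^{m-1}\operatorname{St}(u)\in\Lambda$ from $A'$ gives the claim. ∎

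Now take $L\simeq P$; the case $n=1$ is trivial. The classes $u,Q_0u,Q_1u,\dots$ have distinct degrees, so the nonzero ones belong to a homogeneous basis. If $Q_iu\ne0$, Lemma 1 and Proposition 2 give $m+1-2^{i+2}\ge0$, that is, $n\ge2^{i+2}$.

For $k=2^{i+1}$, the generator $x\in H^1(\mathbb{RP}^k)$ has $Q_ix=x^k\neq0$. This proves both "only if" statements of Theorem A.

## 4. Theorem A: sharpness

Idle processes can be added freely, so it suffices to treat $n=2^{i+2}$.

**Lemma 3.** *Let $Y_0,Y_1\subset\mathbb R^n$ be compact sets in the hyperplanes $\ell=t_0$ and $\ell=t_1$, where $t_0<t_1$. Put*
$$Z=\{(y_0,y_1)\in Y_0\times Y_1: y_0\le y_1\}.$$
*A finite complex $L$ that is a homotopy retract of $Z$ is a homotopy retract of an $n$-process execution space.*

*Proof.* The retraction $Z\to L$ extends to a neighbourhood $U$ of $Z$ in $\mathbb R^n\times\mathbb R^n$. Choose integer points $a$ and $b$ strictly below and strictly above $Y_0\cup Y_1$. Each point of $Z$ gives a directed broken line $a,y_0,y_1,b$.

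Let $K$ be the union of the cubes of a fine grid in $[a,b]$ that meet one of these lines. The broken lines give a map $Z\to P(K)$. Any path in $P(K)$ crosses the two hyperplanes at points $z_0\le z_1$. By compactness, if the grid is fine enough then $(z_0,z_1)$ always lies in $U$. The composite $Z\to P(K)\to U$ is the inclusion, which proves the lemma. ∎

### 4.1 The case $i=0$

We use a nonorientable surface in a product of two graphs; such surfaces are studied in [KKS].

Let $E$ be the complete graph on four vertices, properly edge-coloured with $1,2,3$. Let $E'$ consist of two vertices joined by three edges, one of each colour. Let $\Sigma\subset E\times E'$ be the union of the squares $e\times e'$ with $e,e'$ of different colours. Every vertex link is a hexagon, so $\Sigma$ is a closed surface.

Consider a triangle of $E$ times a vertex of $E'$. Along an edge of colour $j$, the two sides of this curve are labelled by the other two colours. When the edge colour changes from $j$ to $l$, the side labelled $l$ becomes the side labelled $j$, and the other side keeps its label. Going round the colours $1,2,3,1$, the label $3$ evolves as $3,3,2,2$. So the curve is one-sided. Hence $\Sigma$ is nonorientable, and $Sq^1\ne0$ on $H^1(\Sigma)$.

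Map each graph to $\mathbb R^3$ by sending the vertices to $0$ and folding each edge of colour $j$ onto $[0,2e_j]$, with its midpoint at $2e_j$. Perturb by less than $1/2$ in each coordinate to obtain embeddings $\phi$ and $\phi'$. The inequality
$$\phi(p)\le 3\cdot\mathbf 1-\phi'(p')$$
holds on $\Sigma$. It fails at the centre of each remaining square of $E\times E'$. The boundaries of those squares lie in $\Sigma$, so the solution set retracts onto $\Sigma$.

Append a fourth coordinate to place $\phi(E)$ in $\ell=0$ and $3\cdot\mathbf 1-\phi'(E')$ in $\ell=t$. For large $t$ the fourth inequality is automatic. By Lemma 3, $\Sigma$ is a homotopy retract of a four-process execution space.

### 4.2 The case $i\ge1$

Let $k\ge4$ be even and let $L=\mathbb{RP}^k$. We show that $L$ is a homotopy retract of a $2k$-process execution space.

By Whitney's immersion theorem, $L$ has a self-transverse immersion in $\mathbb R^{2k-1}=\ker\ell\subset\mathbb R^{2k}$. It has no triple points, and its double points form disjoint circles.

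Consider a circle of ordered double points $(p,q)$. Along it, the ambient tangent bundle splits into the tangent line of the double curve and the normal bundles of that curve in the two sheets. The ambient space and the circle are orientable. So $w_1(L)$ takes the same value on the loops traced by $p$ and by $q$. Since $k$ is even, $w_1:\pi_1L\to\mathbb Z/2$ is an isomorphism. Therefore:

$$\text{the loops traced by }p\text{ and }q\text{ are freely homotopic in }L.\tag{$*$}$$

A tubular neighbourhood of a double circle is a bundle with fibre $\mathbb R^{k-1}\times\mathbb R^{k-1}$, in which the sheets are the two factors. The monodromy is orthogonal and preserves or swaps the factors. Each component of $O(k-1)$ meets $O(k-2)$, so we may assume it preserves or swaps their first basis vectors. We thus have fibre coordinates $(s,u,\alpha,\beta)\in\mathbb R^2\times\mathbb R^{k-2}\times\mathbb R^{k-2}$ in which the sheets are
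$$\{u=s,\ \beta=0\}\quad\text{and}\quad\{u=-s,\ \alpha=0\}.$$
The monodromy preserves $s$, and negates $u$ exactly when it swaps the sheets.

Replace these sheets by
$$\{u=\psi(s,\|\alpha\|),\ \beta=0\}\quad\text{and}\quad\{u=-\psi(s,\|\beta\|),\ \alpha=0\}.$$
Here $\psi$ is continuous and equals $s$ outside a compact set, and $\psi(\cdot,0)$ is nondecreasing with zero set $[-1,1]$. This defines a map $g:L\to\ker\ell$ with
$$\{(p,q):g(p)=g(q)\}=\Delta\sqcup W,$$
where $W$ is a union of annuli whose cores are the original circles of ordered double points.

By $(*)$, the two projections of $\Delta\sqcup W$ to $L$ are homotopic relative to $\Delta$. Since $L$ is an ANR, the same holds on a neighbourhood $U\subset L\times L$. Call the homotopy $H_t$, so that
$$H_0(p,q)=q,\qquad H_1(p,q)=p,\qquad H_t(p,p)=p.$$

Let $D_0$ and $D_1$ be the unions of the circles $u=\alpha=\beta=0$ at $s=-1$ and $s=1$ respectively. Choose a continuous $\chi:\ker\ell\to[0,1]$ equal to $0$ near $D_0$ and to $1$ near $D_1$.

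For any $\delta>0$, perturb $\psi$ so that $\psi(\cdot,0)$ vanishes only at $-1$, or only at $1$. This gives maps $f_0,f_1$ within $\delta/2$ of $g$ in the sup norm, such that $f_j$ has double points only over $D_j$. Put
$$Y_0=f_0(L),\qquad Y_1=f_1(L)+\delta\mathbf 1.$$
The space $Z$ of Lemma 3 is then a quotient of the compact set
$$\tilde Z=\{(p,q):f_0(p)\le f_1(q)+\delta\mathbf 1\}\supset\Delta.$$
The difference between the two sides of this inequality is nonnegative with coordinate sum $2k\delta$. Hence $\|g(p)-g(q)\|=O(\delta)$ on $\tilde Z$, and $\tilde Z\subset U$ for small $\delta$. Define
$$\rho:\tilde Z\to L,\qquad \rho(p,q)=H_{\chi(g(p))}(p,q).$$

Take $\delta$ small. If $f_0(p)\in D_0$, then $\rho(p,q)=q$, and $q$ is determined by $f_1(q)$. If $f_1(q)\in D_1$, then $\rho(p,q)=p$, and $p$ is determined by $f_0(p)$. Otherwise both $p$ and $q$ are determined by their images.

So $\rho$ descends to a continuous map on $Z$. As $\rho(p,p)=p$, the complex $L$ is a retract of $Z$. Lemma 3 completes the proof of Theorem A. ∎

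## 5. Realization

The construction lets one process take a single step, which is permitted only while the other processes are in a prescribed set.

**Lemma 4.** *Let $R$ be a grid box and $Y\to R$ a map of finite precubical sets. Let*
$$K=(R\times\{0\})\cup(Y\times[0,1])\cup(R\times\{1\})$$
*be the double mapping cylinder. The cube chain poset between the extreme corners of $K$ is homotopy equivalent to $Y$.*

*Proof.* Each cube chain contains exactly one cube of the form $\sigma\times[0,1]$. This defines an order-preserving map $\pi$ to the face poset of $Y$.

Suppose $\pi(c)=\tau\ge\sigma$. Refine $c$ by cutting $\tau\times[0,1]$ at the initial and final vertices of $\sigma\times[0,1]$. This operation preserves order and sends each chain to a refinement of itself. It therefore deformation retracts $\pi^{-1}(\{\tau:\tau\ge\sigma\})$ onto $\pi^{-1}(\sigma)$. The latter is a product of the cube chain posets of two boxes, so it is contractible. Quillen's fibre lemma applies. ∎

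**Lemma 5.** *Every compact polyhedron in $\mathbb R^m$ is homotopy equivalent to a Euclidean complex in $\mathbb R^m$.*

*Proof.* Write a smooth regular neighbourhood as $\{\phi\le0\}$, where $\phi$ is smooth, tends to $+\infty$ at infinity, and has no critical values in $[-2,2]$. Put $N_c=\{\phi\le c\}$. Let $K_c$ be the union of the cubes of a fine grid whose vertices all lie in $N_c$. Then
$$K_{-1}\subset N_{-1/2}\subset K_0\subset N_{1/2}.$$

Build $K_0$ from $K_{-1}$ by adding vertices in order of increasing $\phi$. At each new vertex $v$, if the grid is fine enough, some direction $e=\pm e_j$ strictly decreases $\phi$ on all cubes containing $v$. A cube added with $v$ cannot extend from $v$ in direction $-e$. If it does not involve direction $e$, its extension in that direction is also added. So the link of $v$ at this stage is a cone, and adding $v$ preserves the homotopy type.

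Thus $K_{-1}\subset K_0$ and $N_{-1/2}\subset N_{1/2}$ are homotopy equivalences. It follows that $N_{-1/2}\subset K_0$ is one too. ∎

**Proof of Theorem B.** Apply Lemma 5, and then Lemma 4 to an inclusion $Y\subset R\subset\mathbb R^{n-1}$. The cylinder is a Euclidean complex in $\mathbb R^n$. The second assertion follows from Stallings' theorem that every finite $k$-complex is homotopy equivalent to a polyhedron in $\mathbb R^{2k}$ [DR]. ∎

**Proof of the first half of Theorem C.** The barycentric subdivision of a simplicial complex $Y$ of dimension at most $d-1$ maps to the $(d-1)$-simplex, injectively on each simplex. Identify the simplex $\{x\ge0,\ \ell(x)\le1\}$ radially with $R=[0,1]^{d-1}$. Its faces become unions of faces of $R$. The cubical structure therefore pulls back to $Y$, and Lemma 4 applies. ∎

## 6. The second half of Theorem C

Let $K$ have dimension at most $d$. Suppose a closed orientable hyperbolic manifold $M$ is a homotopy retract of $P(K)_a^b$. Then there are a component $\mathcal C$ of $\mathrm{Ch}(a,b)$ and maps $s:M\to\mathcal C$, $r:\mathcal C\to M$ with $rs\simeq\mathrm{id}$. The group $\Gamma=\pi_1M$ is not cyclic, and the centralizer of each nontrivial element is cyclic. We count the trivial group as cyclic.

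Let $c=(c_1,\dots,c_l)\in\mathcal C$ have junction vertices $v_0,\dots,v_l$. Concatenation followed by $r$ gives a homomorphism
$$\pi_1(\mathrm{Ch}(a,v_i),c_{\le i})\times\pi_1(\mathrm{Ch}(v_i,b),c_{>i})\longrightarrow\pi_1(M,r(c))\cong\Gamma.$$
Let $L_i$ and $R_i$ be the images of the two factors. They commute, and
$$1=L_0\subset L_1\subset\dots\subset L_l=\Gamma.$$

Take the least $i$ for which $L_i$ is not cyclic, and call $c_i$ the *critical cube* of $c$. Then $L_{i-1}$ is cyclic. Also $R_i=1$, because it centralizes a noncyclic group.

A refinement $c'\to c$ splits at every junction of $c$. At such a junction, the left-hand groups for $c'$ and $c$ agree up to change of base point. So the critical cube of $c'$ is one of the pieces of the critical cube of $c$. Its dimension therefore defines a functor
$$\kappa:\mathcal C\to\{1<2<\dots<d\}.$$

A refinement that preserves $\kappa$ leaves the critical cube intact. Hence the component of $c$ in a fibre $\kappa^{-1}(j)$ lies in
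$$\mathrm{Ch}(a,v_{i-1})\times\{c_i\}\times\mathrm{Ch}(v_i,b).$$
The image of its fundamental group in $\Gamma$ lies in $L_{i-1}R_i$, which is cyclic.

On nerves, $\kappa$ maps $\mathcal C$ to a simplex with $d$ vertices. The preimage of the open star of vertex $j$ deformation retracts onto $\kappa^{-1}(j)$. Pulling back by $s$, we cover $M$ by $d$ open sets, each component of which has cyclic image in $\pi_1M$.

If $\dim M\ge d$, Gromov's vanishing theorem for amenable covers shows that $M$ has simplicial volume zero. But closed hyperbolic manifolds have positive simplicial volume. Both results are in [Gr]. ∎

## 7. Proof of Theorem D

Call a complex *aspherical* if all its components are. Call an inclusion *injective* if it is injective on $\pi_1$ at every base point. Empty spaces are allowed. We use Whitehead's theorem [Ha, Theorem 1B.11]:

> If $X_1$, $X_2$ and $X_1\cap X_2$ are aspherical subcomplexes, and $X_1\cap X_2$ is injective in each $X_i$, then $X_1\cup X_2$ is aspherical and each $X_i$ is injective in it.

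Let $K\subset\mathbb R^3$ and put $F(v)=\mathrm{Ch}(a,v)$. We decompose by the last step, following [RZ]. For $\emptyset\ne S\subset\{1,2,3\}$, let $A_S(v)$ consist of the chains whose last cube involves every direction in $S$. These subposets are closed upwards, so taking nerves commutes with their unions and intersections. For $v\neq a$ we have $F(v)=A_1\cup A_2\cup A_3$.

If $[v-e_S,v]\not\subset K$, then $A_S(v)$ is empty. Otherwise define
$$\phi_S:A_S(v)\to F(v-e_S)$$
by replacing the last cube $[u,v]$ with $[u,v-e_S]$, omitted if it is a point. This is a homotopy equivalence. Indeed, appending $[v-e_S,v]$ is a right inverse, and the other composite sends each chain to a refinement of itself.

For disjoint $S,T$ we have $\phi_{S\cup T}=\phi_T\phi_S$. So whenever $[v-e_{S\cup T},v]\subset K$, the map $\phi_S$ restricts to an equivalence
$$A_{S\cup T}(v)\xrightarrow{\ \simeq\ }A_T(v-e_S).\tag{$\dagger$}$$

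We prove the following by induction on $\ell(v)$:

*$F(v)$ is aspherical, and every $A_i(v)$ and every $A_i(v)\cup A_j(v)$ is injective in $F(v)$.*

The case $v=a$ is trivial. For $v\ne a$, every $A_S$ is aspherical by induction. With $\{i,j,k\}=\{1,2,3\}$, put
$$H=A_{12}\cup A_{13}\cup A_{23},\qquad H_i=H\cap A_i=A_{ij}\cup A_{ik}.$$
The three pieces of $H$ meet pairwise in $A_{123}$, which is injective in each of them by $(\dagger)$ and induction. So $H_i$ and $H$ are aspherical, and $H_i$ is injective in $H$.

Next, $H_i$ is injective in $A_i$. There are two cases.

- If $[v-\mathbf 1,v]\subset K$, then $(\dagger)$ and the gluing lemma identify this inclusion, up to homotopy equivalence, with $A_j(v-e_i)\cup A_k(v-e_i)\subset F(v-e_i)$. This is injective by induction.
- Otherwise $H_i=A_{ij}\sqcup A_{ik}$. Each nonempty piece is injective in $A_i$ by $(\dagger)$ and induction.

Now attach $A_i$, $A_j$, $A_k$ to $H$, in this order, along $H_i$, $H_j$, $H_k$. Whitehead's theorem applies at each step. So $F(v)$ is aspherical, and the inclusions
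$$A_i\ \subset\ H\cup A_i\ \subset\ H\cup A_i\cup A_j=A_i\cup A_j\ \subset\ F(v)$$
are injective. The order was arbitrary, so the induction is complete. ∎

Theorem D also covers three processes with branching and loops, that is, subcomplexes of a product of three directed graphs. The cube chain category splits according to the three projected edge paths, and each summand is the cube chain poset of a Euclidean complex in $\mathbb R^3$.

## 8. Proof of Theorem E

Up to homotopy equivalence, the given complex is a flag complex $L$ on vertices $1,\dots,m$, with $m\ge2$. Use $N=2m-1$ coordinates $z_1,\dots,z_m,o_2,\dots,o_m$, and write $o_1=z_1$. Define $K\subset[0,1]^N$ by forbidding the sets

1. $\{o_i>0,\ o_{i-1}<1,\ z_i<1\}$ for $2\le i\le m$;
2. $\{z_i>0,\ z_j>0,\ o_m<1\}$ for each non-edge $ij$ of $L$.

Thus $o_i$ waits for either $o_{i-1}$ or $z_i$. Until $o_m$ finishes, the $z_i$ that have started must span a simplex of $L$. The future link of $0$ is $L$.

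Every vertex $v\ne0,\mathbf 1$ of $K$ has a contractible future link:

- If $o_m=1$ at $v$, the conditions (2) are void. The available directions then span a nonempty simplex.
- If $o_m=0$ at $v$, then some $z_i$ equals $1$, by (1). Take the least $l\ge i$ with $o_l=0$. Then $l\ge2$ and the direction $o_l$ is available. Increasing $o_l$ violates no other condition, so this direction is a cone point of the link.

By the link lemma and downward induction, $P(K)_v^{\mathbf 1}$ is contractible for $v\ne0$. One more application gives $P(K)_0^{\mathbf 1}\simeq L$.

It remains to obtain a valid program. Let each process run over $[-1,2]$. Implement each forbidden set by a resource of capacity two. A condition $x>0$ becomes "holds it on $(0,2)$", and $x<1$ becomes "holds it on $(-1,1)$". Each set has conditions of both kinds, so the resulting boxes miss $[-1,0]^N$ and $[1,2]^N$.

For each ordered pair $p\ne q$ of processes and each $t\in\{0,1\}$, add a resource of capacity one, held by $p$ on $(t-1,t)$ and by $q$ on $(t,t+1)$. These new boxes miss all three cubes $[-1,0]^N$, $[0,1]^N$ and $[1,2]^N$. They make $0$ and $\mathbf 1$ isolated points of their level sets of $\ell$ in the state space.

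The executions through both $0$ and $\mathbf 1$ therefore form an open and closed subspace. It is the path space of $[-1,0]^N\cup K\cup[1,2]^N$, and so is homotopy equivalent to $L$. ∎

## 9. Proof of Theorem F

Executions are given as directed edge paths. These have polynomial length, and two of them lie in the same component exactly when they are connected by square flips. So the decision problem is in NPSPACE, which equals PSPACE.

### The source problem

Consider Boolean variables $b_1,\dots,b_r$ and rules $\rho=1,\dots,s$. Rule $\rho$ permits flipping the variable $j(\rho)$, provided a *guard* holds. The guard is a partial assignment of the other variables. Let $\Phi$ be the resulting undirected graph on $\{0,1\}^r$.

Reachability in $\Phi$ is PSPACE-hard. Indeed, Hearn and Demaine [HD] prove that configuration-to-configuration reachability in nondeterministic constraint logic is PSPACE-complete on graphs of degree three. There an edge can be reversed exactly when the constraints at both its ends are met by the other edges. This condition involves at most four other edges, so it is expressed by at most sixteen rules.

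Counting the components of $\Phi$ is also hard. Given $u,v\in\{0,1\}^r$, add a variable and require it to be $0$ in all old guards. Add fully guarded rules forming a path from $(u,0)$ to $(u,1)$, and from there to $(v,1)$ with the new variable fixed. One further rule, joining $(v,1)$ to $(v,0)$, lowers the number of components exactly when $u$ and $v$ were not connected.

By §2, it now suffices to construct in polynomial time a complex $K\subset\mathbb R^4$ with an explicit bijection $\pi_0P(K)\cong\pi_0\Phi$.

### The construction

In $R=[0,2s]\times[0,1]$, let $B$ be a comb with spine $[0,2s]\times\{0\}$ and one tooth for each rule. Tooth $\rho$ consists of the two edges joining $(2\rho,0)$, $(2\rho,1)$ and the tip $p_\rho=(2\rho-1,1)$. For $\beta\in\{0,1\}$, let $B_j^\beta$ be the spine together with the teeth whose guards allow $b_j=\beta$.

Let $\lambda_j^0,\lambda_j^1$ be the two directed edge paths around the square $[j-1,j]^2$. Put
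$$K=\big(R\times\{(0,0),(r,r)\}\big)\ \cup\ \bigcup_{j,\beta}\big(B_j^\beta\times\lambda_j^\beta\big)\ \cup\ \bigcup_\rho\big(\{p_\rho\}\times[j(\rho)-1,j(\rho)]^2\big).$$
Write points as $(x,z)\in\mathbb R^2\times\mathbb R^2$. An edge path between the extreme corners spells a word $b\in\{0,1\}^r$, which records the sides $\lambda_j^{b_j}$ taken by $z$. Between the first and last $z$-steps, $x$ moves in $B$.

*Flips change the word only along edges of $\Phi$.* A flip changes the word only if it crosses the square over some tip $p_\rho$, and then it changes $b_{j(\rho)}$. A directed path in $B$ through $p_\rho$ stays in the top edge of tooth $\rho$. So all $z$-steps occur over that edge. Hence the tooth lies in every $B_j^{b_j}$, which means that the guard of $\rho$ holds.

*Paths spelling the same word are connected.* If a directed edge of $B$ ends in $B_j^\beta$, then it lies in $B_j^\beta$. So any $x$-step between two $z$-steps can be postponed by flips until after the last $z$-step. We may thus assume that all $z$-steps occur over one vertex, which lies in
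$$B(b)=\bigcap_jB_j^{b_j}.$$
The initial and final parts of the path lie in rectangles and are unique up to flips. The vertex can be moved along any edge of $B(b)$, by commuting that edge past all the $z$-steps. Finally, $B(b)$ is connected.

*Every edge of $\Phi$ is realized.* Every word is spelled by a path over the spine. If rule $\rho$ applies at $b$, then $p_\rho\in B(b)$. Taking all $z$-steps over $p_\rho$ makes the required flip available.

This proves $\pi_0P(K)\cong\pi_0\Phi$, and with it both hardness statements.

### Undecidability

Take a finite group presentation. By Stallings' theorem and Lemma 5, its group is the fundamental group of a connected Euclidean complex $Y\subset\mathbb R^4$. Such a $Y$ can be found by enumerating complexes together with finite sequences of Tietze transformations. Lemma 4 turns $Y$ into a five-process execution space. This space is simply connected exactly when the group is trivial, which is undecidable by the Adian–Rabin theorem. ∎

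## 10. What remains open

Let $n(k)$ be the least number of processes that realizes every finite $k$-complex. For $k\ge2$ we have shown
$$2^{\lfloor\log_2k\rfloor+1}\le n(k)\le 2k+1,$$
but we have not determined the exact value.

For three processes, Theorem A excludes $\mathbb Z/2$ as a direct summand of integral homology. We do not know whether other torsion can occur, or whether equivalence of executions can be decided in polynomial time.
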